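\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}

\begin{document}

\title{Phase Space Contraction and Entropy Production\\
in a Boundary Driven Boltzmann Gas: Shear Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boltzmann equation for hard disks in a channel of width $L$,
sheared by the deterministic, energy conserving walls of Chernov and
Lebowitz. Those authors found that the rate $M$ of phase space contraction
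tends to the hydrodynamic entropy production $R$, provided that the flow
obeys the Navier--Stokes equations and the particles reach the walls with a
Maxwellian distribution. We prove the equality for the Boltzmann gas without
either assumption. For both of their reflection rules, and for every Mach
number of the flow, there is a nonnegative stationary solution with
prescribed mass and energy when $L$ is large. It is the only symmetric one
within a fixed distance of local equilibrium, and it satisfies
$M=R+\Lambda L^{-1}\log L+O(L^{-1})$ with explicit $R$ and $\Lambda$. The
coefficient $\Lambda$ is zero for the reversible rule and positive for the
irreversible one.
\end{abstract}

\section{Introduction}

A deterministic thermostat which holds a system in a stationary
nonequilibrium state usually contracts phase space volume, and the mean rate
$M$ of this contraction is often identified with the entropy production
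\cite{EM,Ru}. For thermostats acting throughout the fluid the identification
is largely a consequence of the equations of motion. It is a real question
when the thermostat acts only at the boundary. Then $M$ is the average of a
Jacobian at the walls, while the hydrodynamic entropy production $R$ comes
from viscosity and heat conduction in the interior.

Chernov and Lebowitz \cite{CL} posed this question for hard disks between
walls which turn each reflected velocity by a small angle. They obtained
$M=R$ in the macroscopic limit from two hypotheses: the stationary state is
a Navier--Stokes shear flow, and the velocities of the particles arriving at
a wall are Maxwellian. Their simulations supported both. They also proposed,
at the end of their section 4, that a rigorous treatment be attempted for
the Boltzmann equation.

Later work on the model has been mainly numerical \cite{DP,BCL,BL}. It is
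also known that the equality is not a general property of boundary
thermostats. It fails for some of the walls simulated in \cite{WKN} and in
the example of van Beijeren and Dorfman \cite{vBD}. The rigorous results of
\cite{CKS} concern a different regime, in which a few disks between twisting
walls collapse onto stable motions. On the kinetic side, Esposito, Lebowitz
and Marra \cite{ELM} derived the stationary compressible Navier--Stokes
equations in a slab with diffusely reflecting walls, for small differences
of wall velocity and temperature. The Couette flows constructed in
\cite{DLY,CZ} also have diffuse walls and small data. Diffuse walls fix the
velocity and temperature of the gas and dissipate perturbations. The walls
of \cite{CL} have no velocity or temperature of their own, and they act on
velocities by an injective map.

Here we carry out the proposal of \cite{CL}, with no restriction on the Mach
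number. We construct the stationary solution, prove both hypotheses for it
with error bounds, and show that it is unique among symmetric states near
local equilibrium. We then obtain $M=R$ in the limit, with the finite size
correction up to order $1/L$. The results are stated in sections 3 and 4,
and $M$ is computed in section 5. Existence and uniqueness are proved in
sections 6--8. All statements concern the Boltzmann equation; we do not
derive it from the particle dynamics.

\section{Description of the Model}

The gas consists of disks of unit mass and diameter in a square of side $L$,
periodic in $x$, with walls at $y=\pm L/2$. Its stationary distribution
$F(y,v)$, where $y\in I=[-L/2,L/2]$ and $v=(v_1,v_2)$, satisfies
\begin{equation}\label{BE}
v_2\partial_yF=Q(F,F)=\int_{\R^2}\int_{S^1}((v-v_*)\cdot\omega)_+
[F(v')F(v_*')-F(v)F(v_*)]\,d\omega\,dv_* .
\end{equation}
Here $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. We regard $Q$
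and its gain part $Q^+$ as symmetric bilinear maps. An integral written
without a measure is taken in $v$. We prescribe the mean densities
$\bar n,\bar e>0$ and impose the symmetry of the channel:
\begin{equation}\label{con}
\frac1L\int_I\!\int\big(1,\tfrac12|v|^2\big)F\,dv\,dy=(\bar n,\bar e),
\qquad F(-y,-v)=F(y,v).
\end{equation}
It is therefore enough to describe the top wall. The subscripts ``in'' and
``out'' denote restriction to $y=L/2$ with $v_2>0$ and $v_2<0$,
respectively.

A particle arriving with velocity $v=r(\cos\ph,\sin\ph)$, $0<\ph<\pi$,
leaves with velocity $v^\sharp=r(\cos f(\ph),-\sin f(\ph))$. As in
\cite{CL}, the strength of the rule is $\delta=a/L$, where $a>0$ is fixed
and arbitrary. We assume that
\begin{equation}\label{rule}
f(\ph)=\ph-\delta g(\ph)+O(\delta^2)\ \hbox{ in }C^1[0,\pi],\qquad
f(0)=0,\qquad f(\pi)\le\pi,
\end{equation}
with $g\ge0$ not identically zero. The two rules of \cite{CL} are of this
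form:
\[
\begin{array}{llll}
\hbox{b-rule:}& f=\pi+b-\sqrt{(\pi+b)^2-\ph(\ph+2b)},& b=1/\delta,&
g=\ph(\pi-\ph);\\[2pt]
\hbox{c-rule:}& f=c\ph,& c=1-\delta,& g=\ph .
\end{array}
\]
The first is time reversible and the second is not.

A reflection multiplies the flux measure $|v_2|\,dv$, and hence phase space
volume, by $J(\ph)=f'(\ph)\sin f(\ph)/\sin\ph$. The boundary condition is
thus
\begin{equation}\label{BC}
F_\out=WF_\inn,\qquad (Wh)(v^\sharp)=h(v)/J(\ph),
\end{equation}
with $Wh=0$ at outgoing velocities which are not of the form $v^\sharp$.
These fill a sector of angle $\Delta=\pi-f(\pi)=\delta g(\pi)+O(\delta^2)$.
We have $f=\ph(1+O(\delta))$ and $\pi-f=\Delta+(\pi-\ph)(1+O(\delta))$.
Since $\sin x/(x(\pi-x))$ is smooth and positive on $[0,\pi]$, it follows
that
\begin{equation}\label{J}
J=\Big(1+\frac{\Delta}{\pi-\ph}\Big)(1+O(\delta)),\qquad
v_1^\sharp-v_1=\delta g(\ph)v_2+O(\delta^2|v|),
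\end{equation}
uniformly in $\ph$.

For the c-rule $F$ vanishes on the missed sector, so it cannot be uniformly
close to a Maxwellian. We use norms integrated in $v$. With
$\jb v=(1+|v|^2)^{1/2}$, put
\[
|h|_k=\int|h|\jb v^k,\qquad \|h\|_k=\int\sup_{y\in I}|h(y,v)|\,\jb v^k .
\]
Let $E_k=L^1(\jb v^kdv)$. Let $X_k$ be the space of functions with
$\|h\|_k<\infty$ which are continuous in $y$ for almost every $v$ and have
the symmetry in \eqref{con}. A {\it stationary solution} is an $F\in X_k$
which satisfies \eqref{con}, and satisfies \eqref{BE} and \eqref{BC} for
almost every $v$.

\section{The Stationary State}

\noindent{\bf a) Hydrodynamics}\medskip

We label Maxwellians by their pressure, horizontal velocity and temperature,
$U=(p,u,T)$:
\[
m_U(v)=\frac{p}{2\pi T^2}\exp\Big(-\frac{(v_1-u)^2+v_2^2}{2T}\Big),
\qquad n=p/T .
\]
The viscosity and heat conductivity, defined in \eqref{eta} below, are
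$\eta=\eta_0\sqrt T$ and $\kappa=\kappa_0\sqrt T$. Let $Y=y/L$ and write the
shear stress as $\Pi/L$. The symmetric stationary Navier--Stokes flows are
given by
\begin{equation}\label{NS}
p={\rm const},\qquad \eta u_Y=\Pi,\qquad \kappa T_Y+\Pi u=0,\qquad u(0)=0 .
\end{equation}
A subscript $w$ denotes the value at $Y=1/2$, and $s=u_w/\sqrt{T_w}$ is
proportional to the Mach number at the wall. By \eqref{J}, the wall gives a
Maxwellian gas momentum at the rate $\delta pG(s)+O(\delta^2)$, where
\[
G(s)=\frac1{2\pi}\int_{v_2>0}v_2^2\,g(\ph)\,e^{-((v_1-s)^2+v_2^2)/2}>0 ;
\]
compare eq.~(5.10) of \cite{CL}. We therefore complete \eqref{NS} by
\begin{equation}\label{wall}
\Pi=apG(s),\qquad
\int_{-1/2}^{1/2}n\,\big(1,\,T+\tfrac12u^2\big)\,dY=(\bar n,\bar e).
\end{equation}
Friction laws of this kind also arise from Maxwell walls with small
accommodation coefficient \cite{BGP}.

\begin{proposition}\label{hyd}
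Let $q=(\eta_0/2\kappa_0)^{1/2}$. The solutions of \eqref{NS}, \eqref{wall}
correspond one to one to the roots $s>0$ of
\begin{equation}\label{root}
(2\eta_0/q)\arctan(qs)=a\bar n\,G(s).
\end{equation}
At a simple root the linearization of \eqref{NS}, \eqref{wall} has only the
zero solution. For the b- and c-rules there is exactly one root for each
$a>0$. It is simple, and it increases from $0$ to $\infty$ with $a$.
\end{proposition}

\begin{proof}
By \eqref{wall}, $\Pi>0$. Equations \eqref{NS} give $T=T_0-q^2u^2$, so we
can write $u=q^{-1}\sqrt{T_0}\sin\theta$ and $T=T_0\cos^2\theta$. Then
$q\Pi\,dY=\eta_0T_0\cos^2\theta\,d\theta$ and $\theta_w=\arctan(qs)$.
Integrating over the channel, with $\tau=\sin\theta_w\cos\theta_w$, we get
\begin{equation}\label{expl}
\Pi=\frac{\eta_0T_0}{q}(\theta_w+\tau),\qquad
\bar n=\frac{2\eta_0p\,\theta_w}{q\Pi},\qquad
\bar e=p\Big(1+\frac{\theta_w-\tau}{2q^2(\theta_w+\tau)}\Big).
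\end{equation}
The second identity and $\Pi=apG(s)$ give \eqref{root}. Conversely, a root
determines $\theta_w$, and then \eqref{expl} determines $p$, $\Pi$ and $T_0$
in turn.

Every solution of the linearized equations \eqref{NS} is tangent to a family
of exact solutions, parametrized by $(p,\Pi,T_0)$. We may therefore
differentiate \eqref{expl}. If the linearized conditions \eqref{wall} hold,
so does the linearization of \eqref{root}. At a simple root the variation of
$s$ vanishes, and then so do those of $p$, $\Pi$ and $T_0$.

For the c-rule, $g(\ph)$ decreases in $v_1$ at fixed $v_2>0$, so $G'\le0$.
For the b-rule, $g(\ph)$ is even in $v_1$ and decreases in $|v_1|$. Hence
for $s\ge0$
\[
G'(s)=\frac1{2\pi}\int_{v_1,v_2>0}v_2^2e^{-v_2^2/2}\,
\frac{\partial g}{\partial v_1}
\big(e^{-(v_1-s)^2/2}-e^{-(v_1+s)^2/2}\big)\le0 .
\]
Also $G(s)\to g(0)/2=0$ as $s\to\infty$. Thus $\arctan(qs)/G(s)$ has
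positive derivative and runs from $0$ to $\infty$.
\end{proof}

\noindent{\bf b) Kinetic theory}\medskip

Fix a compact set $\cU$ of parameters $U$ with $p,T>0$. It may be as large
as we wish, and we take it to contain the values of the hydrodynamic
solutions considered. Fix also an exponent $k\ge5$, large enough in terms of
$\cU$ (see Lemma \ref{split}). Constants $C,c>0$ may depend on the rule and
on $a,\bar n,\bar e,\cU,k$, but not on $L$. We write $d(y)=L/2-|y|$.

\begin{theorem}\label{exist}
Let $U(Y)$ be the hydrodynamic solution given by a simple root of
\eqref{root}, and let $m=m_{U(y/L)}$. For all large $L$ there is a
stationary solution $F_L\ge0$ such that
\begin{gather}
\|F_L-m\|_k\le\frac{C\log L}{L},\qquad
|F_L(y)-m(y)|_k\le\frac CL\Big(1+\frac1{d(y)}\Big),\label{bulk}\\
|(F_L-m)_\inn|_k\le C/L.\label{inc}
\end{gather}
\end{theorem}

Estimates \eqref{bulk} and \eqref{inc} are quantitative forms of the two
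hypotheses of \cite{CL}. The next theorem shows that they hold for every
stationary solution which is close to some local Maxwellian.

\begin{theorem}\label{uniq}
Suppose that all roots of \eqref{root} are simple. There is $c_*>0$,
independent of $L$, such that the following holds for large $L$. If $F$ is a
stationary solution and $\|F-m_V\|_k\le c_*$ for some continuous
$V:I\to\cU$, then $F$ is one of the solutions $F_L$ of Theorem \ref{exist}.
For the b- and c-rules there is thus exactly one such $F$, for every $a>0$.
\end{theorem}

\section{Entropy Production and Volume Contraction}

In a shear flow with stress $\Pi_L$ and heat flux $\Pi_Lu$, the hydrodynamic
entropy production per unit area is
\[
\frac{\Pi_L}{T}\frac{du}{dy}+\Pi_Lu\frac d{dy}\frac1T
=\Pi_L\frac d{dy}\frac uT .
\]
For the flow of Proposition \ref{hyd}, $\Pi_L=\Pi/L$, and the integral over
the square is
\begin{equation}\label{R}
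R=2\Pi u_w/T_w=2a\,n_w\sqrt{T_w}\;sG(s)>0 .
\end{equation}
Phase space volume changes only at the two walls, each of length $L$. Its
mean rate of contraction in the state $F_L$ is
\begin{equation}\label{M}
M=-2L\int_{v_2>0}v_2\,F_L(L/2,v)\log J(\ph).
\end{equation}
These are the quantities (4.2) and (5.2) of \cite{CL}.

\begin{theorem}\label{main}
For the solution of Theorem \ref{exist}, as $L\to\infty$,
\begin{equation}\label{MR}
M=R+\Lambda\frac{\log L}{L}+O\Big(\frac1L\Big),\qquad
\Lambda=\frac{a^2g(\pi)^2\,n_w\sqrt{T_w}}{2\pi}
\int_0^\infty r^2e^{-(r+s)^2/2}\,dr .
\end{equation}
In particular, for every $a>0$, the b-rule gives $M=R+O(1/L)$. For the
c-rule $M-R$ is positive for large $L$, and of exact order $L^{-1}\log L$.
\end{theorem}

{\it Remark.} One may instead compute $R$ from the moments of $F_L$, as in a
simulation. The mass and energy fluxes of $F_L$ are constant and odd in $y$,
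so they vanish. Its heat flux is therefore exactly $\Pi_Lu$, where
$\Pi_L=-\int v_1v_2F_L$. By \eqref{BC}, \eqref{J} and \eqref{inc},
$L\Pi_L=\Pi+O(1/L)$. Hence, by \eqref{bulk}, $2L\Pi_Lu/T=R+O(1/L)$ when $u$
and $T$ are measured at any fixed positive distance from the top wall.
Formula \eqref{MR} is unchanged.

\section{Calculation of $M$}

We deduce Theorem \ref{main} from Theorem \ref{exist}. In this section $m$
is the Maxwellian at the top wall, and velocity integrals are over $v_2>0$.
By \eqref{J}, $|v_2\log J|\le C\delta|v|$. So \eqref{inc} allows us to
replace $F_L$ by $m$ in \eqref{M}, with an error $O(1/L)$.

Put $Z=Jm(v^\sharp)/m(v)$. Since $|v^\sharp|=|v|$, we have
$Z=J\exp(u_w(v_1^\sharp-v_1)/T_w)$, and therefore
\begin{equation}\label{three}
-\log J=\frac{u_w}{T_w}(v_1^\sharp-v_1)+(1-Z)+(Z-1-\log Z).
\end{equation}
We integrate each term against $2Lv_2m$. The first gives $R+O(1/L)$, by
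\eqref{J} and \eqref{wall}. In the second, the change of variables
$v\mapsto v^\sharp$ shows that $\int v_2m(1-Z)$ is the flux of $m$ through
the missed sector. This is $O(\Delta^2)$, so the second term contributes
$O(1/L)$.

For the third, let $\chi=\pi-\ph$ and $x=\Delta/\chi$. By \eqref{J},
$Z=(1+x)e^\zeta$ with $|\zeta|\le C\delta\jb v$. Thus
\[
Z-1-\log Z=[x-\log(1+x)]+x(e^\zeta-1)+(e^\zeta-1-\zeta).
\]
As $v_2x\le\Delta|v|$, the last two terms integrate against $v_2m$ to
$O(\delta^2)$. The bracket gives
\[
\int_0^\pi\Big[\frac\Delta\chi-\log\Big(1+\frac\Delta\chi\Big)\Big]
\Psi(\chi)\sin\chi\,d\chi,\qquad
\Psi(\chi)=\int_0^\infty r^2m(-r\cos\chi,r\sin\chi)\,dr .
\]
This vanishes if $\Delta=0$. Otherwise the range $\chi<\Delta$ contributes
$O(\Delta^2)$. For $\chi>\Delta$ the bracket is $x^2/2+O(x^3)$, and
$\Psi(\chi)\sin\chi=\Psi(0)\chi+O(\chi^2)$. The integral is therefore
$\frac12\Psi(0)\Delta^2\log(1/\Delta)+O(\Delta^2)$. Multiplying by $2L$ and
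using $\Delta=ag(\pi)/L+O(L^{-2})$, we obtain \eqref{MR} with
$\Lambda=a^2g(\pi)^2\Psi(0)$. \qed

\section{Local Equilibrium}

The aim of this section is Lemma \ref{loc}, which says that bounded
solutions of the linearized problem obey the laws of Newton and Fourier. We
put $\eps=1/L$. We enlarge $\cU$ to a compact box, symmetric in $u$, which
contains the original set in its interior. A {\it profile} is a $C^1$ map
$U:I\to\cU$ with $u$ odd and $p,T$ even. Given a profile, all objects
defined from $m=m_U$ depend on $y$ through $U(y)$. We write
$\partial m=\partial m_U/\partial U$. For functions of $v$, ``even'' and
``odd'' refer to $v_2\mapsto-v_2$, and $h^o$ is the odd part of $h$. We say
that $h$ has {\it zero moments} if $\int(1,v,|v|^2)h=0$.

\medskip\noindent{\bf a) Collisions}\medskip

Conservation of energy in collisions gives
$|Q(h,\tilde h)|_{k-1}\le C|h|_k|\tilde h|_k$. The same bound holds for
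$Q^+$. It also holds in the norms $\|\cdot\|$, because the gain and loss
terms are monotone. Write
\[
\cL h=2Q(m,h)=Kh-\nu h,\qquad \nu(v)=2\int|v-w|\,m(w)\,dw .
\]
Choose $\nu_0>0$ and a centered Maxwellian $\bar m$ such that
$\nu\ge2\nu_0\jb v$ and $m\le\bar m$ for all $U\in\cU$. The next two lemmas
are proved in the Appendix. They adapt to our setting the splitting method
of Gualdani, Mischler and Mouhot \cite{GMM}, who also use norms of the type
$\|\cdot\|_k$.

\begin{lemma}\label{split}
The operator $K$ has a kernel $K(v,w)$, continuous in $(U,v,w)$ for
$v\ne w$. Its modulus, and the kernel of $2Q^+(\bar m,\cdot)$, are bounded
by a function $\bar K$ independent of $U$, with
\begin{equation}\label{kbar}
\bar K(v,w)\le C\jb w\big(1+|v-w|^{-1}\big)e^{-c(|v|^2-|w|^2)_+}.
\end{equation}
Let $\Theta$ be a continuous function of $|v|,|w|,|v-w|$ with values in
$[0,1]$. Suppose it equals $1$ where $\max(|v|,|w|,|v-w|^{-1})\le r_0$ and
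$0$ where this maximum exceeds $2r_0$. If $k$ is large enough, then for all
large $r_0$
\begin{equation}\label{pov}
\int(1-\Theta)\bar K(v,w)\jb v^{k-1}\,dv\le\frac{\nu_0}{20}\jb w^k
\qquad\hbox{for all }w .
\end{equation}
\end{lemma}

We fix such $k$ and $r_0$, and write $K=A+B$, where $A$ has kernel
$\Theta K$.

\begin{lemma}\label{liou}
Fix $U\in\cU$. The null space of $\cL:E_k\to E_{k-1}$ is
$\cN={\rm span}\{1,v_1,v_2,|v|^2\}m$, and $\cL$ is an isomorphism between
the subspaces with zero moments. If $h:\R\to E_k$ is continuous,
$|h(y)|_k\le C(1+|y|)$ and $v_2\partial_yh=\cL h$, then $h=h_0+yh_1$ with
$h_1\in\cN$ and $\cL h_0=v_2h_1$.
\end{lemma}

Let $P$ be the projection onto $\cN$ along the functions with zero moments.
Both $P$ and $\cL^{-1}(1-P)$ depend smoothly on $U$ and preserve parity.
Each element of $\cN$ has a unique form
$\partial m\cdot\dot U+\alpha v_2m$, with $\dot U=(\dot p,\dot u,\dot T)$.
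Put
\[
\psi=(\psi_1,\psi_2),\qquad \psi_1=(v_1-u)v_2,\qquad
\psi_2=\tfrac12v_2\big((v_1-u)^2+v_2^2-4T\big).
\]
The functions $\psi_im$ have zero moments. The transport coefficients are
\begin{equation}\label{eta}
\eta=-T^{-1}\int\psi_1\cL^{-1}(\psi_1m),\qquad
\kappa=-T^{-2}\int\psi_2\cL^{-1}(\psi_2m).
\end{equation}
They are positive by the linearized $H$-theorem, and scaling shows that they
are constant multiples of $\sqrt T$. The cross terms vanish by parity in
$v_1-u$. For $x\in\R^2$ define the Chapman--Enskog function
\[
\Phi_U(x)=-\cL^{-1}\Big[\Big(\frac{x_1\psi_1}{\eta T}
+\frac{x_2\psi_2}{\kappa T^2}\Big)m\Big].
\]
It is odd and has zero moments. Direct calculation gives
\begin{equation}\label{CE}
\int\psi\,\Phi_U(x)=x,\qquad
v_2\,\partial m\cdot\dot U=\frac{\dot p}{p}\,v_2m
+\cL\Phi_U(-\eta\dot u,-\kappa\dot T).
\end{equation}
We shall also use the bounded map $\lambda:E_{k-1}\to\R^2$ given by
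$\lambda(S)=\int\psi\,\cL^{-1}(1-P)S$. Such moments are familiar from
half-space problems \cite{BCN}. The map $\lambda$ vanishes on even
functions, and
\begin{equation}\label{lam}
\lambda(\cL h)=\int\psi h,\qquad
\lambda(v_2\,\partial m\cdot\dot U)=-(\eta\dot u,\kappa\dot T).
\end{equation}

\medskip\noindent{\bf b) Free flight and the boundary layer}\medskip

By \eqref{J}, $f'/J\le2$ for large $L$, so $|Wh|_k\le2|h|_k$. As
$L\to\infty$, $W$ converges strongly in $E_k$ to specular reflection. This
is clear on continuous functions with compact support in $v_2>0$, which are
dense.

Let $\cT(S,z)$ be the symmetric solution of
\[
v_2\partial_yh+\nu h=S,\qquad h_\out=Wh_\inn+z .
\]
Put $\cT S=\cT(S,0)$, and let $\cT_0S$ be the solution with $h_\out=0$.
Integration in $y$, using only $\nu\ge\nu_0\jb v$, gives
\begin{equation}\label{T0}
\sup_y|\cT_0S|\le\min\Big\{\frac{\sup_y|S|}{\nu_0\jb v},\
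\frac1{|v_2|}\int_I|S|\,dy\Big\}.
\end{equation}
Since $\nu/|v_2|\ge\nu_0$, a flight over a vertical distance $N$ is damped
by at least $e^{-\nu_0N}$. When $2e^{-\nu_0L}\le1/2$, the boundary condition
is thus a fixed point equation for $h_\out$ with contraction constant $1/2$.
So $\cT$ is well defined, preserves positivity, and satisfies
$|h_\out|_k\le4\|\cT_0S\|_k+2|z|_k$. Hence
\begin{equation}\label{T}
\|\cT(S,z)\|_k\le9\|\cT_0S\|_k+4|z|_k\le9\nu_0^{-1}\|S\|_{k-1}+4|z|_k .
\end{equation}
By the same damping, data at distance at least $N$ from an interval
contribute at most $Ce^{-\nu_0N}$ times their norm to the norm of $\cT(S,z)$
on that interval. From \eqref{pov} and \eqref{T} we get
\begin{equation}\label{AB}
\|\cT Bh\|_k\le\tfrac12\|h\|_k,\qquad
\|Ah\|_{k-1}\le C\sup_y|h(y)|_k .
\end{equation}

\begin{lemma}\label{layer}
For any profile let $\beta=\cT(0,z_*)$, where $z_*=Wm_\inn-m_\out$. Then
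\[
\|\beta\|_k\le C\eps\log L,\qquad |\beta(y)|_k\le\frac{C\eps}{d(y)},\qquad
|\beta_\inn|_k\le Ce^{-\nu_0L},
\]
\[
\|v_2\beta\|_{k-1}+\int_I|\beta|_k\,dy+\|\cT K\beta\|_k\le C\eps .
\]
On the region $d(y)\ge\frac12\sqrt L$, the norms of $\beta$ and
$\cT K\beta$ are $O(e^{-c\sqrt L})$.
\end{lemma}

\begin{proof}
By \eqref{J}, $|1/J-1|\le C\min(1,\delta/\sin f)$. Also
$|m(v)-m(v^\sharp)|\le C\delta e^{-c|v|^2}$, and $|v_2|\le\Delta|v|$ on the
missed sector. Hence $|z_*|\le C\min(1,\eps/|v_2|)e^{-c|v|^2}$. Up to a term
of norm $O(e^{-\nu_0L})$, which comes from repeated reflections, we
therefore have
\[
|\beta(y,v)|\le C\min(1,\eps/|v_2|)\,e^{-c|v|^2}
e^{-\nu_0\jb vd(y)/|v_2|}.
\]
Integration gives all the bounds on $\beta$. The damping in $\cT$ then gives
the last assertion.

It remains to bound $\|\cT K\beta\|_k$. For fixed $w$, \eqref{T0} shows that
$\cT_0$ applied to $\bar K(v,w)e^{-\nu_0d(y)/|w_2|}$ is at most
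\[
C\bar K(v,w)\min(1,|w_2/v_2|)\le C\bar K(v,w)|w_2/v_2|^{1/4}.
\]
Locally, $|v-w|^{-1}\in L^{3/2}$ and $|v_2|^{-1/4}\in L^3$. So \eqref{kbar}
and H\"older's inequality bound $\int\bar K|v_2|^{-1/4}\jb v^kdv$ by a power
of $\jb w$. Consequently
$\|\cT K\beta\|_k\le C\eps\int|w_2|^{-3/4}e^{-c|w|^2}dw\le C\eps$.
\end{proof}

\noindent{\bf c) The laws of Newton and Fourier}\medskip

We combine compactness with the Liouville property in Lemma \ref{liou}, in
the spirit of Avellaneda and Lin \cite{AL}. Given $L_n\to\infty$ and points
$y_n\in I$, we say that a bounded sequence in $X_k$ converges {\it locally}
if, after translation by $y_n$, it converges in $\|\cdot\|_k$ on every
bounded interval. When $d(y_n)$ is bounded, we translate the nearby wall to
the origin instead.

\begin{lemma}\label{loc}
Let $L_n\to\infty$, and let $U_n$ be profiles with
$\sup|\partial_yU_n|\to0$. Suppose that
\[
h_n=\cT(Kh_n-v_2\,\partial m\cdot\sigma_n)+\rho_n ,
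\]
where $\|h_n\|_k$ is bounded, $\sigma_n:I\to\R^3$ is uniformly bounded, and
$\rho_n\to0$ locally around $y_n$. Then, at $y=y_n$,
\[
(1-P)h_n-\Phi_{U_n}\Big(\int\psi h_n\Big)\to0\quad\hbox{in }E_k .
\]
\end{lemma}

\begin{proof}
It suffices to find such convergence along a subsequence of any subsequence.
We may assume $y_n\ge0$, $U_n(y_n)\to U$, and that $d(y_n)$ has a finite or
infinite limit. The limiting domain is a half-line or the line. Let
$\cT_\infty$ be the transport operator on it, with $U$ constant and specular
reflection at the endpoint.

If $S_n\to S$ locally in $X_{k-1}$, then $\cT S_n\to\cT_\infty S$ locally in
$X_k$. This follows from the damping of distant data, dominated convergence,
and the strong convergence of $W$. The operators $A$ and $B$ also preserve
local convergence, since $\bar K$ dominates their kernels.

The functions $S_n=Ah_n-v_2\,\partial m\cdot\sigma_n$ are bounded by
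$Ce^{-c|v|^2}$ and equicontinuous in $v$, uniformly in $y$. Along a
subsequence, $\sigma_n\to\sigma$ and $S_n(\cdot,v)\to S(\cdot,v)$ weak-$*$
in $L^\infty(dy)$, for every $v$. For $v_2\ne0$ the functions
$\cT_0S_n(\cdot,v)$ are equi-Lipschitz and converge pointwise. By dominated
convergence $\cT_0S_n$ converges locally, and hence $\cT S_n\to\cT_\infty S$
locally. Now
\[
h_n=\sum_{j\ge0}(\cT B)^j(\cT S_n+\rho_n),
\]
and the series converges uniformly in $n$ by \eqref{AB}. So $h_n$ converges
locally to a function $h$ with $\|h\|_k<\infty$ and $h=\cT_\infty(Bh+S)$.
It follows that $S=Ah-v_2\,\partial m\cdot\sigma$.

Thus $\tilde h=h+\partial m\cdot\int_0^y\sigma\,dy'$ solves
$v_2\partial_y\tilde h=\cL\tilde h$ and grows at most linearly. On the
half-line it is even at $y=0$, and extends to a solution on $\R$ by
$\tilde h(-y,v_1,v_2)=\tilde h(y,v_1,-v_2)$. Lemma \ref{liou} gives
$\cL h(y)=v_2h_1$, with $h_1=\partial m\cdot\dot U+\alpha v_2m$. Since
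$v_2h_1$ has zero moments, $\alpha=\dot p=0$. By \eqref{CE},
$(1-P)h(y)=\Phi_U(x)$ with $x=-(\eta\dot u,\kappa\dot T)=\int\psi h(y)$.
\end{proof}

\section{Construction of the Stationary State}

Let $U$ now be the hydrodynamic profile of Theorem \ref{exist}. Put
\[
\Phi=\Phi_U(-\eta u_Y,-\kappa T_Y),\qquad F_0=m+\eps\Phi .
\]
As $\Phi$ is a smooth $E_k$-valued function of $Y$, both $\Phi$ and $\Phi_Y$
are bounded in $X_k$. By \eqref{CE}, $v_2m_Y=\cL\Phi$. Write
\[
(j_0,j_1,j_2,j_3)=\int v_2\big(1,v_1,v_2,\tfrac12|v|^2\big)h
\]
for the fluxes of a function $h$. By \eqref{NS}, those of $\Phi$ are
$(0,-\Pi,0,0)$. Hence
\[
S_0=Q(F_0,F_0)-v_2\partial_yF_0=\eps^2\big(Q(\Phi,\Phi)-v_2\Phi_Y\big)
\]
has zero moments. It is also even.

The mismatch at the wall is $z_0=WF_{0,\inn}-F_{0,\out}=z_*+\eps z_1$, with
$|z_1|_k\le C$. It carries no mass or energy flux, since $W$ conserves both.
Whenever $h_\out=Wh_\inn+z$, the momentum flux at the wall is
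\begin{equation}\label{j1}
j_1=-\int_{v_2>0}v_2(v_1^\sharp-v_1)h_\inn-\int_{v_2<0}|v_2|v_1z .
\end{equation}
Applying this to $F_0$, and using \eqref{J} and the wall law $\Pi=apG(s)$,
we find
\begin{equation}\label{z0}
\int_{v_2<0}|v_2|v_1z_0=O(\eps^2).
\end{equation}

\medskip\noindent{\bf a) The linear problem}\medskip

For $t\in\R$ and $S\in X_{k-1}$ with zero moments, consider
\begin{equation}\label{LP}
\begin{gathered}
v_2\partial_yH-\cL H-2\eps Q(\Phi,H)=S,\\
H_\out=WH_\inn+tz_0,\qquad \int_I\!\int(1,|v|^2)H\,dv\,dy=0 .
\end{gathered}
\end{equation}
The function $F_0+H$ is a stationary solution exactly when \eqref{LP} holds
with $t=1$ and $S=S_0+Q(H,H)$. Put
\[
N(S)=\sqrt L\,\|S\|_{k-1}+\int_I|S^o|_{k-1}\,dy .
\]

\begin{proposition}\label{lin}
For large $L$, problem \eqref{LP} has a unique solution $H\in X_k$. Uniformly
in $S$ and $t$,
\begin{gather}
\|H-t\beta\|_k\le C\Big(\|S\|_{k-1}+\int_I|S^o|_{k-1}\,dy+\eps|t|\Big),
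\label{est1}\\
\int_I|H^o|_k\,dy\le o(L)\,\big(N(S)+\eps|t|\big).\label{est2}
\end{gather}
\end{proposition}

The point of \eqref{est1} is that only the odd part of $S$ accumulates
across the channel.

\begin{proof}
The function $h=H-t\beta$ satisfies
\begin{equation}\label{heq}
h=\cT Kh+\rho,\qquad
\rho=\cT\big(S+2\eps Q(\Phi,H)\big)+t\,\cT(K\beta,\eps z_1).
\end{equation}
The fluxes of $H$ are constant in $y$, and $j_0=j_3=0$ by symmetry. By
\eqref{J}, \eqref{j1}, \eqref{z0} and Lemma \ref{layer},
\begin{equation}\label{flux}
\int\psi H=j_1(1,-u),\qquad
Lj_1=-a\int_{v_2>0}v_2^2\,g\,h_\inn+O\big(\eps\|h\|_k+\eps|t|\big).
\end{equation}

{\it Step 1: compactness.} Suppose \eqref{est1} fails. Then there is a
sequence $L\to\infty$ along which $\|h\|_k=1$, while the bracket in
\eqref{est1} tends to zero. By Lemma \ref{layer}, $\|\rho\|_k\to0$ and
$\|tv_2\beta\|_{k-1}\to0$. So $\int\psi h\to0$ uniformly in $y$. Lemma
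\ref{loc}, applied at arbitrary points $y_n$, gives
\begin{equation}\label{micro}
\sup_y|(1-P)h|_k\to0 .
\end{equation}
Apply $\lambda$ to \eqref{LP}, and put $\Xi(Y)=\lambda(v_2H)$. Using
\eqref{lam}, we obtain, uniformly in $Y$,
\begin{equation}\label{Xi}
\Xi(Y)=\Xi(0)+\int_0^Y\big[\lambda_Y(v_2h)+Lj_1(1,-u)
+2\lambda(Q(\Phi,h))\big]\,dY'+o(1).
\end{equation}
Indeed $\lambda(S)=\lambda(S^o)$ contributes at most
$C\int_I|S^o|_{k-1}dy$, and $t\beta$ contributes at most
$C\eps|t|\int_I|\beta|_kdy$. The integrand in \eqref{Xi} is bounded. So,
along a subsequence, $\Xi$ converges uniformly, $j_2$ converges, and $Lj_1$
converges to some $j$.

On $\cN$ the moments $\int v_2h$, $\int v_2^2h$ and $\lambda(v_2h)$ are
coordinates. At $\partial m\cdot\dot U+\alpha v_2m$ they equal $\alpha p$,
$\dot p$ and $-(\eta\dot u,\kappa\dot T)$. With \eqref{micro}, this shows
that
\[
h\to\dot m=\partial m\cdot\dot U(Y)\quad\hbox{in $E_k$, uniformly in $Y$,}
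\]
where $\dot p$ is constant and $\dot u(0)=0$. Passing to the limit in
\eqref{Xi} and \eqref{flux}, we see that $\dot U$ is $C^1$ and
\begin{equation}\label{limit}
\lambda\big(v_2\dot m_Y-2Q(\Phi,\dot m)\big)=j(1,-u),\qquad
j=-a\int_{v_2>0}v_2^2\,g\,\dot m_\inn .
\end{equation}

{\it Step 2: the limit is zero.} Let a dot denote the first variation of a
quantity when the profile $U$ is varied in the direction $\dot U$. The
identity $v_2m_Y=2Q(m,\Phi)$ holds for every profile with constant pressure.
Varying it gives $v_2\dot m_Y-2Q(\Phi,\dot m)=\cL\dot\Phi$. By \eqref{lam}
and \eqref{limit}, $\int\psi\dot\Phi=j(1,-u)$. Since $\int v_2\dot\Phi=0$,
this says that $\dot\Phi$ has momentum flux $j$ and energy flux $0$.

For any such profile these two fluxes of $\Phi$ are $-\eta u_Y$ and
$-\kappa T_Y-\eta uu_Y$. So $\dot U$ solves the linearization of \eqref{NS},
with $\dot\Pi=-j$. The second equation in \eqref{limit} is the linearized
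wall law. The integral conditions in \eqref{LP} pass to the limit and give
the rest of the linearization of \eqref{wall}. By Proposition \ref{hyd},
$\dot U=0$. Hence $\sup_y|h|_k\to0$, and \eqref{AB} and \eqref{heq} give
$\|h\|_k\le2\|\cT Ah+\rho\|_k\to0$. This contradiction proves \eqref{est1},
and with it uniqueness.

{\it Step 3: the odd part.} Normalize $N(S)+\eps|t|=1$. Then $\|h\|_k\le C$
and $\|S\|_{k-1}\le L^{-1/2}$. By Lemma \ref{layer} and the damping of
distant data, $\rho\to0$ locally around any points with $d(y)\ge\sqrt L$.
Lemma \ref{loc} and \eqref{flux} show that $|(1-P)h|_k\to0$ uniformly in
that region. There $(Ph)^o=p^{-1}v_2m\int v_2h$ also tends to zero, because
$j_0=0$. The rest of the channel contributes $O(\sqrt L)$ to
$\int_I|h^o|_kdy$, and $\int_I|t\beta|_kdy\le C$. This proves \eqref{est2}.

{\it Step 4: existence.} Fix a large $L$. The operator $\cT_0A$ is compact
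on $X_k$. Indeed it maps the unit ball to uniformly bounded functions,
supported in $|v|\le2r_0$ and equicontinuous in $(y,v)$ away from $v_2=0$.
Since $\cT S=\cT_0S+\cT(0,W(\cT_0S)_\inn)$, the operator $\cT A$ is compact
too. Consider on $X_k\times\R^2$ the map
\[
(H,\alpha)\mapsto\Big(H-\cT\big(KH+2\eps Q(\Phi,H)
+(\alpha_1+\alpha_2|v|^2)\bar m\big),\ \int_I\!\int(1,|v|^2)H\,dv\,dy\Big).
\]
By \eqref{AB} it is the sum of an invertible and a compact operator, so it
has index zero. If it sends $(H,\alpha)$ to $(\cT(S,tz_0),0)$, the total
balances of mass and energy give
$\int(1,|v|^2)(\alpha_1+\alpha_2|v|^2)\bar m=0$. Then $\alpha=0$ and $H$
solves \eqref{LP}. Taking $S=0$ and $t=0$, we see that the map is injective.
It is therefore surjective.
\end{proof}

\noindent{\bf b) The nonlinear problem}\medskip

Let $H$ and $\tilde H$ solve \eqref{LP} with data of sizes $D=N(S)+\eps|t|$
and $\tilde D$. By \eqref{est1} and Lemma \ref{layer},
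$\|H\|_k\le CD\log L$. Writing $H=(H-t\beta)+t\beta$, we also get
\[
\int_I|H|_k|\tilde H^o|_k\,dy\le\|H-t\beta\|_k\int_I|\tilde H^o|_k\,dy
+\|\tilde H\|_k\int_I|t\beta|_k\,dy\le o(L)D\tilde D .
\]
Now $Q$ commutes with $v_2\mapsto-v_2$, so every term of $Q(H,\tilde H)^o$
contains an odd factor. Therefore
\begin{equation}\label{bil}
N\big(Q(H,\tilde H)\big)\le\big(C\sqrt L\log^2L+o(L)\big)D\tilde D
=o(L)D\tilde D .
\end{equation}
Let $H[S]$ be the solution with $t=1$, and consider the map
$S\mapsto S_0+Q(H[S],H[S])$. We have $N(S_0)\le C\eps^{3/2}$. Also
$Q(H,H)-Q(\tilde H,\tilde H)=Q(H+\tilde H,H-\tilde H)$, and the difference
of two solutions with $t=1$ has $t=0$. By \eqref{bil}, for any fixed
$C_1\ge1$ and all large $L$, the map is a contraction of the ball
\begin{equation}\label{ball}
N(S)\le C_1\eps
\end{equation}
into itself. Its fixed point is the one obtained with $C_1=1$. It gives a
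stationary solution $F_L=F_0+H$ with $\|F_L-m-\beta\|_k\le C\eps$. Lemma
\ref{layer} now yields \eqref{bulk} and \eqref{inc}.

\medskip\noindent{\bf c) Positivity}\medskip

Write $F=F_L=F_+-F_-$ and $\Gamma=Q^+(F,F)$. We estimate the negative part
$F_-$; see \cite{AEMN} for a related argument with diffuse walls. Since
$\|F-m\|_k\to0$, the collision frequency of $F$ is at least $\nu_0\jb v$ for
large $L$. So $F=\cT_F\Gamma$, where $\cT_F$ is the transport operator with
that frequency. It preserves positivity and obeys \eqref{T}. Hence
$\|F_-\|_k\le9\nu_0^{-1}\|\Gamma_-\|_{k-1}$. Moreover
\[
\Gamma_-\le2Q^+(F_+,F_-)\le2Q^+(\bar m,F_-)+2Q^+(|F-m|,F_-).
\]
Let $\Omega$ be the set of $v$ with $|v|\le2r_0$ and $\Gamma(y,v)<0$ for
some $y$. On that disk $Q^+(m,m)=\nu m\ge c$, while
$\|\Gamma-\nu m\|_{k-1}\to0$. So the measure of $\Omega$ tends to zero.
Bound the kernel of $2Q^+(\bar m,\cdot)$ by
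$(1-\Theta)\bar K+\Theta\bar K$. The second part is bounded, and is needed
only for $v\in\Omega$. By \eqref{pov},
\[
\|\Gamma_-\|_{k-1}\le\big(\nu_0/20+C|\Omega|+C\|F-m\|_k\big)\|F_-\|_k .
\]
Thus $\|F_-\|_k\le(9/20+o(1))\|F_-\|_k$, and $F_-=0$. This completes the
proof of Theorem \ref{exist}. \qed

\section{Uniqueness near Local Equilibrium}

Suppose Theorem \ref{uniq} is false. Then along a sequence $L\to\infty$
there are stationary solutions $F$, different from those just constructed,
with $\|F-m_V\|_k\to0$. We show that $F$ has a hydrodynamic limit, and then
that it comes from the ball \eqref{ball}.

{\it Step 1: a slowly varying Maxwellian.} Put
$\mu(h)=\int v_2^2(1,v_1,v_2^2)h$, so that $\mu(m_U)=(p,pu,3pT)$. Define a
profile by $\mu(m_{U(y)})=\mu(F(y))$. In Steps 1--3 all notation refers to
this profile. It is uniformly close to $V$, so $\tilde F=F-m$ satisfies
$\|\tilde F\|_k\to0$. By \eqref{BE},
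\begin{equation}\label{mu}
\partial_y\,\mu(m)=\int v_2(1,v_1,v_2^2)
\big(\cL\tilde F+Q(\tilde F,\tilde F)\big).
\end{equation}
Thus $p$ is constant and $|\partial_yU|\le C|\tilde F(y)|_k\to0$. Put
$h=\tilde F-\beta$. Split $\partial_yU=\sigma+\tilde\sigma$ in the
proportion $|h(y)|_k:|\beta(y)|_k$, so that $|\sigma|\le C|h(y)|_k$ and
$|\tilde\sigma|\le C|\beta(y)|_k$. Since
$\tilde F_\out=W\tilde F_\inn+z_*$,
\begin{equation}\label{hu}
h=\cT(Kh-v_2\,\partial m\cdot\sigma)+\rho,\qquad
\rho=\cT\big(K\beta+Q(\tilde F,\tilde F)
-v_2\,\partial m\cdot\tilde\sigma\big).
\end{equation}
We use Lemma \ref{layer}, and the second bound in \eqref{T0} for the term
with $\tilde\sigma$. This gives $\|\rho\|_k\le C\eps+C\|h\|_k^2$.

The fluxes of $F$ are constant, with $j_0=j_3=0$. Put $\Pi=-Lj_1$. By
\eqref{j1},
\begin{equation}\label{Piu}
\Pi=apG\big(u_w/\sqrt{T_w}\big)+o(1),\qquad
\int\psi\tilde F=\eps\Pi\,(-1,u).
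\end{equation}
Since $\|v_2\beta\|_{k-1}\le C\eps$, the moments $\int\psi h$, $\int v_2h$
and $\mu(h)$ are all $O(\eps)$.

{\it Step 2: $\|h\|_k\le C\eps$.} Otherwise $\|h\|_k/\eps\to\infty$ along a
subsequence, and then $\|\rho\|_k=o(\|h\|_k)$. Lemma \ref{loc}, applied to
$h/\|h\|_k$, gives $\sup_y|(1-P)h|_k=o(\|h\|_k)$. The moments $\int v_2h$
and $\mu(h)$ are coordinates on $\cN$, so $\sup_y|h|_k=o(\|h\|_k)$. The same
then holds for $\sigma$. Now \eqref{AB} and \eqref{hu} give
$\|h\|_k=o(\|h\|_k)$, which is impossible.

{\it Step 3: the hydrodynamic limit.} We now have
$\|Q(\tilde F,\tilde F)\|_{k-1}=o(\eps)$. Hence $\rho/\eps\to0$ locally
around points with $d(y)\ge\sqrt L$. Apply Lemma \ref{loc} to $h/\eps$.
Uniformly in that region,
\begin{equation}\label{CEu}
(1-P)\tilde F=\eps\,\Phi_U(-\Pi,\Pi u)+o(\eps)\quad\hbox{in }E_k .
\end{equation}
By \eqref{CE},
$\cL\Phi_U(-\Pi,\Pi u)=v_2\,\partial m\cdot(0,\Pi/\eta,-\Pi u/\kappa)$.
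Inserting this in \eqref{mu}, we get
\[
\eta u_Y=\Pi+o(1),\qquad \kappa T_Y=-\Pi u+o(1).
\]
In the region $d(y)<\sqrt L$ the integral of $|\tilde F|_k$, and hence the
variation of $U$, is $O(L^{-1/2})$. So a subsequence of the profiles
converges, uniformly in $Y$, to a solution of \eqref{NS}. By \eqref{Piu} and
\eqref{con}, the limit satisfies \eqref{wall}. It corresponds to a root of
\eqref{root}, which is simple by assumption.

{\it Step 4: identification.} Let $m$, $F_0$ and $\beta$ now refer to this
limit, and put $H=F-F_0$. Then $\|H\|_k\to0$. Since $j_0=0$, we have
$F^o=((1-P)\tilde F)^o$ in the notation of Step 3. So \eqref{CEu} and the
bound near the walls give $\int_I|H^o|_kdy\to0$. The function $H$ solves
\eqref{LP} with $t=1$ and $S=S_0+Q(H,H)$. By \eqref{est1},
\[
\|H-\beta\|_k\le C\Big(\eps+\|H\|_k^2+\|H-\beta\|_k\int_I|H^o|_k\,dy
+\|H\|_k\int_I|\beta|_k\,dy\Big).
\]
The right side is at most $C\eps+o(1)\|H-\beta\|_k$. Hence
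$\|H-\beta\|_k\le C\eps$, and
\[
N(S)\le C\sqrt L\,\eps^2\log^2L+C\int_I|H|_k^2\,dy\le C\eps .
\]
So $S$ is the fixed point in a ball \eqref{ball}, and $F=F_L$ for large $L$
in the subsequence. This contradiction proves Theorem \ref{uniq}. \qed

\section{Discussion}

Identity \eqref{three} shows why two such different quantities agree. Up to
terms of second order in $\delta$, the volume lost at a wall equals $u_w/T_w$
times the momentum supplied there. The second order terms integrate to
$O(1/L)$, unless the rule leaves a sector of angle comparable to $\delta$
empty. In that case the grazing particles produce the logarithm in
\eqref{MR}. Its coefficient depends on $g(\pi)$, so it also vanishes for
irreversible rules which map $[0,\pi]$ onto itself.

A logarithm of this origin was found in section 6 of \cite{CL}, under the
Maxwellian hypothesis, for $\delta\to0$ at fixed $L$. For small $s$ our
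formula for the c-rule becomes $\Lambda\approx\frac12\pi^2a^2n_c$, where
$n_c=n_w(T_w/2\pi)^{1/2}$ is the rate of wall collisions per unit length.
This agrees with their eq.~(6.14). Theorem \ref{main} shows that the term
persists at every Mach number, and that the true departure from a Maxwellian
does not alter its coefficient. It also bears on the question in \cite{vBD}
whether the deviations seen in finite systems signal a breakdown of the
relation $M=R$. For the Boltzmann gas they do not.

Several questions remain open. Our threshold for $L$ comes from compactness
and is not explicit. We have not treated dynamical stability, nor states
which depend on $x$, lack the symmetry \eqref{con}, or lie far from local
equilibrium. Finally, a proof of the equality for the particle system itself
would require control of its stationary measure, which the present methods
do not provide.

\appendix
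\section*{Appendix. The linearized collision operator}
\setcounter{section}{1}
\setcounter{equation}{0}

We use the weak form of $Q$, the linearized $H$-theorem and the
characterization of collision invariants, for which see \cite{CIP}. The
estimates below are two dimensional forms of those of Povzner and Grad.

\medskip\noindent{\it Proof of Lemma \ref{split}.} For a test function
$\phi$,
\begin{equation}\label{weak}
\int\phi\,Kh=\iiint((w-w_*)\cdot\omega)_+\,h(w)m(w_*)
\big[\phi(w')+\phi(w_*')-\phi(w_*)\big]\,d\omega\,dw_*\,dw .
\end{equation}
Write $w-w_*=\alpha\omega+\tau\omega^\perp$ with $\alpha>0$. Then
$w'=w-\alpha\omega$ and $w_*'=w-\tau\omega^\perp$. Polar coordinates about
$w$ give, with $e=(v-w)/|v-w|$,
\begin{equation}\label{kernel}
K(v,w)=\int_\R\Big(1+\frac{|\tau|}{|v-w|}\Big)m(v+\tau e^\perp)\,d\tau
-2|v-w|\,m(v).
\end{equation}
The first term is the kernel of $2Q^+(m,\cdot)$. Define $\bar K$ by
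replacing $m$ with $\bar m$ and the minus sign with a plus. Since
$v\cdot e^\perp=w\cdot e^\perp$, we have $|v\cdot e^\perp|\le|w|$ and
$(v\cdot e)^2\ge|v|^2-|w|^2$. This gives \eqref{kbar}.

By \eqref{weak} and dominated convergence, as $|w|\to\infty$,
\[
\jb w^{-k}\int\bar K(v,w)\jb v^{k-1}dv\to\Big(\int\bar m\Big)
\int_{-\pi/2}^{\pi/2}\cos\theta\,
\big(|\sin\theta|^{k-1}+\cos^{k-1}\theta\big)\,d\theta .
\]
For large $k$ the limit is less than $\nu_0/20$. Then \eqref{pov} holds for
$w$ outside some disk, whatever $r_0$ is. On that disk the left side of
\eqref{pov} tends to zero uniformly as $r_0\to\infty$, by \eqref{kbar}. \qed

\medskip\noindent{\it Proof of Lemma \ref{liou}.} We first show that $K$ is
bounded on $\mathcal H=L^2(m^{-1}dv)$, and that $\nu^{-1}B$ has small norm
there when $r_0$ is large. The kernel
$\tilde K=|K(v,w)|(m(w)/m(v))^{1/2}$ is symmetric. In variables in which $m$
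is a standard Gaussian, \eqref{kernel} gives
\[
\tilde K\le C\Big(1+\frac{\jb v}{|v-w|}\Big)
e^{-((v\cdot e)^2+(w\cdot e)^2)/4}+C|v-w|\,e^{-(|v|^2+|w|^2)/4}.
\]
Polar coordinates about $v$ yield
$\int\tilde K\,dw\le C+C\jb v\int_{S^1}e^{-(v\cdot e)^2/4}de\le C$. As
$r_0\to\infty$, the integral $\nu(v)^{-1}\int(1-\Theta)\tilde K\,dw$ tends
to zero uniformly on bounded sets. It is at most $C/\jb v$, so it tends to
zero uniformly in $v$. Both claims follow from Schur's test. In this proof
we may increase $r_0$, and so we assume that $\nu^{-1}B$ has norm at most
$1/2$ on $\mathcal H$ as well as on $E_k$.

For $\xi\in\R$ put $\nu_\xi=\nu+i\xi v_2$, and work with complex functions.
Then $i\xi v_2-\cL=(\nu_\xi-B)-A$ is the sum of an isomorphism
$E_k\to E_{k-1}$ and a compact operator, so it has index zero. If $h$ is in
its null space, then
\[
h=\sum_{j\ge0}(\nu_\xi^{-1}B)^j\nu_\xi^{-1}Ah .
\]
Since $Ah$ is bounded with compact support, the series also converges in
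$\mathcal H$. So $h$ and $\nu_\xi h=Kh$ belong to $\mathcal H$. Taking the
real part of the scalar product with $h$ gives $(h,\cL h)_{\mathcal H}=0$.
By the $H$-theorem $h\in\cN$, and then $\xi v_2h=0$. Thus $i\xi v_2-\cL$ is
invertible for $\xi\ne0$. For $\xi=0$ its null space is $\cN$, so its range
has codimension four. The range consists of functions with zero moments, and
hence of all of them. The same series shows that $\cL^{-1}(\psi_im)$ lies in
$\mathcal H$, so \eqref{eta} defines the usual coefficients.

Now let $h$ solve $v_2\partial_yh=\cL h$ with at most linear growth. Take a
scalar function $\phi(y)$ with $\hat\phi\in C_c^\infty(\R\setminus\{0\})$.
The inverse Fourier transform $\mathcal G$ of
$\hat\phi(\xi)(i\xi v_2-\cL)^{-1}$ is an operator valued Schwartz function,
and $\phi*h=\mathcal G*(v_2\partial_yh-\cL h)=0$. So the Fourier transform
of $h$ is supported at the origin, and $h$ is a polynomial in $y$. The
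growth bound gives $h=h_0+yh_1$. Substitution gives $\cL h_1=0$ and
$\cL h_0=v_2h_1$. \qed

\end{document}
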